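# SPECTRAL STABILITY OF ULTRASHORT ELECTROMAGNETIC PULSES OF NEGATIVE POLARITY IN MEDIA WITH A QUADRATIC-CUBIC NONLINEARITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A medium of anharmonic oscillators with quadratic and cubic nonlinearities supports exact unipolar pulses ("videopulses"), whose stability has so far been inferred from simulations. Here the negative-polarity family is studied analytically, for an arbitrary strength of the cubic term. It is proved that these pulses have no internal modes at any amplitude, and that they are spectrally stable for all values $1<\alpha\le 3/2$ of the velocity parameter. The proof combines the Evans function with virial identities and does not require a sign-definite energy.

## 1. INTRODUCTION

An electromagnetic pulse shorter than an optical cycle has no envelope, so its evolution must be described in terms of the field itself. Kazantseva, Maimistov and Malomed [1] coupled a unidirectional wave equation to oscillators with a quadratic-cubic restoring force. They found exact pulses of both polarities and observed in simulations that these survive various perturbations. The purely quadratic and purely cubic media were considered in Refs. [2] and [3].

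To our knowledge, the stability of these pulses has not been proved for any parameter values. Without the cubic term, the model is the Joseph–Egri equation [4], whose Cauchy problem was treated in Ref. [5]. Asymptotic stability is known for the similar-looking regularized long-wave equation [6], where all linear waves lag behind the pulse. On the other hand, periodic waves of several regularized models are unstable to short waves [7].

The present model has two difficulties. The conserved functional for which the pulse is a critical point has infinitely many directions of each sign, and linear waves travel both faster and slower than the pulse. Hence neither the energy method nor exponential weights apply directly. In a similar situation, gap solitons develop oscillatory instabilities [8].

The aim of this work is to exclude such instabilities for the negative-polarity pulses in an explicit range of amplitudes. We use the Evans function and its Korteweg–de Vries (KdV) limit, following Pego and Weinstein [9], and the virial weight of Martel and Merle [10]. The use of a single-hump potential in a half-line identity is in the spirit of Klaus and Shaw [11]. The new elements are a pointwise bound on the Jost solution, Eq. (17), and the virial inequality (27) built upon it.

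The result is formulated in section 2 and reduced to imaginary eigenvalues in section 3. Section 4 collects quadratic identities. Frequencies below and above the threshold of the continuous spectrum are treated in sections 5 and 6.

## 2. THE MODEL AND THE STABILITY PROBLEM

The normalized field $\mathcal E$ and displacement $q$ obey [1]

$$\mathcal E_\zeta=-q_\tau,\qquad q_{\tau\tau}+q-q^2+2\mu q^3=\mathcal E,\qquad \mu\ge0. \tag{1}$$

For $\alpha>1$, define

$$x=\sqrt{\alpha-1}\,(\tau-\zeta/\alpha),\quad T=\sqrt{\alpha-1}\,\zeta/\alpha,\quad \delta=\frac1{\alpha-1},\quad a=1+\delta,\quad c=[1+9\mu(\alpha-1)]^{-1/2}.$$

The negative-polarity pulse of Ref. [1] is

$$\mathcal E=\alpha q,\qquad q=-3(\alpha-1)c\,Q(x),\qquad Q=\frac1{\cosh x+c}. \tag{2}$$

A perturbation $e^{\lambda T}y(x)$ of $q$ satisfies, with $\partial=d/dx$,

$$(\partial-\lambda)[y''+(\delta+V)y]=ay',\qquad V=6cQ+6(1-c^2)Q^2. \tag{3}$$

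In terms of $L=-\partial^2+1-V$, this is

$$w=Ly,\qquad w'=\lambda(w-ay). \tag{4}$$

The function $\psi=-Q'/Q$ increases from $-1$ to $1$, and

$$V=6\psi',\qquad \psi''+3\psi\psi'+\psi^3=\psi,\qquad LQ'=0,\qquad V'>0\ \text{ for } x<0. \tag{5}$$

The Evans function $\mathcal D(\lambda)$ of Eq. (3) is defined in section 3, and the threshold in section 4.

**Theorem.** *Let $\mu\ge0$ be arbitrary.*

*(a) For every $\alpha>1$, Eq. (3) has no nontrivial square-integrable solution with imaginary $\lambda\ne0$. The function $\mathcal D$ does not vanish at the threshold, and its zero at $\lambda=0$ is exactly double.*

*(b) For $1<\alpha\le3/2$, the function $\mathcal D$ has no other zeros in $\operatorname{Re}\lambda\ge0$. Consequently, Eq. (3) has no nontrivial bounded solution with $\operatorname{Re}\lambda\neq0$, i.e., the pulse (2) is spectrally stable.*

The reflection $x\to-x$ changes the sign of $\lambda$, so it suffices to consider $\operatorname{Re}\lambda\ge0$. Note that part (b) includes strongly nonlinear pulses: at $\alpha=3/2$, the peak value of $|q|$ is $0.75$ for $\mu=0$ and about $0.58$ for $\mu=1/3$.

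## 3. THE EVANS FUNCTION

For $V=0$, Eq. (3) has solutions $e^{\kappa x}$ with

$$(\kappa-\lambda)(\kappa^2+\delta)=a\kappa.$$

Imaginary roots occur only for imaginary $\lambda$. At large $\lambda>0$, the roots are approximately $\lambda$ and $\pm i\sqrt\delta-a/2\lambda$. Hence for $\operatorname{Re}\lambda>0$ exactly one root has a positive real part. We call it $\kappa$, extend it by continuity to $\operatorname{Re}\lambda=0$, and write the other roots as $\kappa-p_1$ and $\kappa-p_2$, with $|p_1|\le|p_2|$ and $\operatorname{Re}p_{1,2}\ge0$.

Put $z=(\kappa^2+\delta)/a$ and $p_0=\kappa-\lambda=\kappa/z$. The condition $\operatorname{Re}\lambda>0$ reads $|\kappa^2+\delta|^2>a(|\kappa|^2+\delta)$, which gives $|z|\ge1$ and $|\kappa|\ge1$. Further,

$$p_1+p_2=2\kappa+p_0,\qquad |p_0|\le2|p_2|,\qquad M\equiv\frac{p_1p_2}{p_0}=2\kappa+z\Big(\kappa-\frac1\kappa\Big). \tag{6}$$

The *Jost solution* $y=e^{\kappa x}Y$, with $Y(-\infty)=1$, is determined by

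$$Y(x)=1-\int_{-\infty}^xG(x-x')V(x')Y(x')\,dx',$$

$$G(x)=\frac{p_0}{p_2}\int_0^xe^{-p_1s}ds+\Big(1-\frac{p_0}{p_2}\Big)\int_0^xe^{-p_1(x-s)-p_2s}ds. \tag{7}$$

Since $|G(x)|\le5x$, Gronwall's inequality yields $|Y|\le C(1+|x|)$ with an absolute constant $C$. We define

$$\mathcal D(\lambda)=M-\int_{-\infty}^{+\infty}VY\,dx. \tag{8}$$

This function is continuous in $(\lambda,\delta,c)$ for $\operatorname{Re}\lambda\ge0$. It is analytic for $\operatorname{Re}\lambda>0$ and near $\lambda=0$.

For $\operatorname{Re}\lambda>0$ one has $Y(+\infty)=\mathcal D/M$, so the unstable eigenvalues are precisely the zeros of $\mathcal D$. Because $\operatorname{Re}p_0>0$, the same is true if the laboratory time or $\tau$ is taken as the evolution variable. That change only multiplies $y$ by $e^{-\varkappa\lambda x}$ with $0<\varkappa\le1$.

By Eqs. (4), the expression $w(x)w(-x)+a\lambda[y'(x)y(-x)+y(x)y'(-x)]$ does not depend on $x$. Evaluating it at $x=0$ and at $x\to+\infty$, we obtain

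$$a\lambda\,\mathcal D=w(0)^2+2a\lambda\,y(0)y'(0). \tag{9}$$

**The origin.** Let $Q_\omega$ be the even positive localized solution of $Q''=\omega Q-3cQ^2-2(1-c^2)Q^3$, so that $Q_1=Q$. Then $\Upsilon=-\partial_\omega Q_\omega|_{\omega=1}$ satisfies $L\Upsilon=Q$. After multiplication by a factor $2+O(\lambda)$, the Jost solution has the expansion

$$y=Q'-a\lambda\Upsilon+O(\lambda^2),\qquad w=-a\lambda Q-a\lambda^2\int_{-\infty}^x(Q-a\Upsilon)\,dx'+O(\lambda^3).$$

Using $Q''(0)y(0)=\int_{-\infty}^0Q'w\,dx$ in Eq. (9), we find

$$\mathcal D=\frac a4\lambda^2\int_{-\infty}^{+\infty}(Q^2-aQ\Upsilon)\,dx+O(\lambda^3). \tag{10}$$

The first integral of the equation for $Q_\omega$ gives

$$\int Q_\omega^2\,dx=\int_0^\omega\frac{Q}{c+(1-c^2)Q}\,\frac{ds}{\sqrt{\omega-s}},\qquad s=2cQ+(1-c^2)Q^2.$$

The first factor is nondecreasing in $s$, so $\omega^{-1/2}\int Q_\omega^2dx$ is nondecreasing in $\omega$. Therefore $\int Q\Upsilon\,dx<0$, and the zero (10) is exactly double.

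**Large zeros.** By Eq. (8), $M$ is uniformly bounded at the zeros of $\mathcal D$. If $|\kappa|\to\infty$ along a sequence of zeros, Eq. (6) then forces $z\to-2$, which requires $\delta\to\infty$. Thus the zeros are bounded when $\delta$ is bounded.

**The limit $\delta\to\infty$ at $c=1$.** Suppose that zeros with $\operatorname{Re}\lambda>0$ exist along a sequence $\delta\to\infty$. After passing to a subsequence, there are two cases.

(i) If $\kappa$ converges, then $z\to1$, and Eq. (3) goes over into the linearized KdV equation. Its Jost solution is [9]

$$y=\frac{\partial\{e^{\kappa x}[\kappa-\tanh(x/2)]^2\}}{\kappa(\kappa+1)^2},\qquad\text{so that}\qquad \mathcal D\to\Big(3\kappa-\frac1\kappa\Big)\Big(\frac{\kappa-1}{\kappa+1}\Big)^2.$$

For $|\kappa|\ge1$, the limit has only the double zero $\kappa=1$. Near this point the convergence is uniform, and $\mathcal D$ already has the double zero (10). Hurwitz's theorem excludes any further zero.

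(ii) If $|\kappa|\to\infty$, then $z\to-2$. By Eq. (6), $p_2\sim3\kappa/2$ and $p_0/p_2\to-1/3$, while $p_1$ is bounded. Let $p_1\to p$. Equations (7) and (8) become

$$Y''+pY'=\tfrac13VY,\qquad p+\tfrac13\int VY\,dx=0,\qquad \operatorname{Re}p\ge0.$$

This is a zero of the Jost function of the Schrödinger operator $-\partial^2+V/3$, whose potential is positive. No such zero exists:

- for $\operatorname{Re}p>0$, it would be a bound state;
- for imaginary $p\ne0$, it would violate conservation of the flux;
- for $p=0$, one has $Y\ge1$.

Thus there are no unstable eigenvalues for $c=1$ and large $\delta$. The set $\delta\ge2$, $0<c\le1$ is connected. By the argument principle applied to $\mathcal D/\lambda^2$, *part (b) follows once it is shown that $\mathcal D(i\Lambda)\ne0$ for all $\Lambda>0$ and $\delta\ge2$.* Negative $\Lambda$ are covered by complex conjugation.

## 4. QUADRATIC IDENTITIES

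Let $\lambda=i\Lambda$, $w=a\Lambda e^{i\Lambda x}\rho$ and $y=e^{i\Lambda x}v$. Equations (4) take the form

$$i\rho'=v,\qquad iv'=u,\qquad iu'=2\Lambda u-Bv+a\Lambda\rho,\qquad B=\Lambda^2+1-V. \tag{11}$$

Equivalently, $P(i\partial)\rho=Vv$, where $P(\nu)=\nu[(\nu-\Lambda)^2+1]-a\Lambda$.

The polynomial $P$ has no negative roots and exactly one root $\nu_3=\Lambda+\beta$ with $\beta>0$. The other two satisfy

$$\nu_1+\nu_2=\gamma\equiv\Lambda-\beta,\qquad \nu_1\nu_2=k^2\equiv1+\beta^2,\qquad a\Lambda=k^2\nu_3. \tag{12}$$

They are complex conjugate for $\gamma<2k$, merge at the *threshold* $\gamma=2k$, and are real for $\gamma>2k$.

We normalize the Jost solution by $\rho\sim e^{-i\nu_1x}$ at $x\to-\infty$. Below the threshold, $\operatorname{Im}\nu_1>0$. Above it, $\nu_1$ is the smallest root. Indeed, $d(\Lambda-\nu)/d\Lambda=a(\Lambda-\nu)/[\nu P'(\nu)]$ is positive only for that root, so its exponent is the one that enters the right half-plane together with $\lambda$.

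Define

$$n=|\rho|^2,\quad N=|v|^2,\quad X=\operatorname{Re}\bar\rho v,\quad Z=k^2n-N,\quad \Omega=\Lambda n-X,\quad A=u-\gamma v+k^2\rho.$$

Differentiation with the help of Eqs. (11) gives

$$J\equiv a\Lambda n-2\Lambda N+2\operatorname{Re}\bar vu=\mathrm{const}, \tag{13}$$

$$\mathcal F'=-V'n,\qquad \mathcal F\equiv3N-4\Lambda X+Bn-n'', \tag{14}$$

$$\Omega''=\Lambda|v-\Lambda\rho|^2-(\Lambda^2-1)\Omega+\Lambda(\tfrac32a-1)n+VX-\tfrac12J, \tag{15}$$

$$iA'=\nu_3A+Vv,\qquad (|A|^2)'=VZ'. \tag{16}$$

At $x\to-\infty$ one has $A\to0$ and $Z\to Z_-$. Here $Z_-=\nu_1(\nu_2-\nu_1)>0$ above the threshold, and $Z_-=0$ otherwise. In both cases $J=(\nu_3-\nu_1)Z_-$.

Put $I=\int_{-\infty}^xV'(Z-Z_-)\,dx'$. Equation (16) yields $|A|^2=V(Z-Z_-)-I$, so that $(I/V)'=V'|A|^2/V^2\ge0$ for $x\le0$. Since $I/V\to0$ at $-\infty$, it follows that $I\ge0$. This gives the basic bound

$$|A|^2\le V(Z-Z_-),\qquad Z\ge0\qquad\text{for } x\le0. \tag{17}$$

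Now assume that $\mathcal D(i\Lambda)=0$. By Eq. (9), $a\Lambda\rho^2-2\Lambda v^2+2vu=0$ at $x=0$. If $\rho(0)$ or $v(0)$ vanished, this relation and Eq. (17) would give $\rho=v=u=0$, which is impossible. Writing $s=v(0)/\rho(0)=re^{i\phi}$, we therefore obtain

$$\frac{u(0)}{\rho(0)}=\Lambda s-\frac{a\Lambda}{2s},\qquad J=2a\Lambda\,n(0)\sin^2\phi. \tag{18}$$

The next two sections show that Eq. (18) leads to a contradiction.

## 5. ABSENCE OF INTERNAL MODES

Let $\gamma\le2k$. Then $J=0$, so $s$ is real, and the values $\rho,v,u$ at $x=0$ are real up to a common factor. Equations (11) are invariant under $\rho(x)\to\overline{\rho(-x)}$. Hence $n,N,X$ are even, and $Z\ge0$ on the whole line. The solution decays exponentially at both ends below the threshold, and is asymptotic to multiples of $e^{-ikx}$ at the threshold.

In both cases $\mathcal F(\pm\infty)=0$. Integrating $(\psi\mathcal F)'$ and using Eqs. (5) and (14), we obtain the analogue of the Martel–Merle identity,

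$$\int\psi'\Big\{3\big|v-(\tfrac13\Lambda-i\psi)\rho\big|^2-2\Lambda\big(X-\tfrac13\Lambda n\big)\Big\}dx=0.$$

Since $V=6\psi'$, it implies

$$\int VX\,dx\ge\frac\Lambda3\int Vn\,dx. \tag{19}$$

We show that this inequality fails for every $\Lambda$.

**The case $\Lambda^2>3a$.** This case includes the threshold, where $\Lambda^3=(2k+\beta)^3>6k^2(k+\beta)=3a\Lambda$. The function $C=v-\nu_3\rho$ satisfies $(i\partial-\bar\nu_1)(i\partial-\nu_1)C=Vv$, so that

$$\int V(N-\nu_3X)\,dx=\int|(i\partial-\nu_1)C|^2dx\ge0.$$

With $N\le k^2n$, this gives $\int VX\,dx\le(a\Lambda/\nu_3^2)\int Vn\,dx$. This contradicts Eq. (19), because $\nu_3^2>3a$.

**The case $1\le\Lambda^2\le3a$.** We have $\Omega^2\le n|v-\Lambda\rho|^2$ and $(\Lambda-1/\Lambda)^2\le3a-1\le6a-4$. Equation (15) then gives

$$\Omega''\ge VX+\tfrac14\Lambda\big[6a-4-(\Lambda-1/\Lambda)^2\big]n\ge VX.$$

Integration yields $\int VX\,dx\le0$, contrary to Eq. (19).

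**The case $\Lambda<1$.** Equation (15) can be written as

$$L\Omega=-\Lambda|v-\Lambda\rho|^2+\Lambda^2\Omega-\Lambda(\tfrac32a-1+V)n\le0.$$

For $x<0$ it follows that $(Q'\Omega'-Q''\Omega)'=-Q'L\Omega\ge0$, so $\Omega/Q'$ is nondecreasing there. Near $-\infty$ one has $\Omega\sim\nu_3n/2>0$. Hence $\Omega\ge0$ everywhere, and Eq. (15) again gives $\Omega''\ge VX$ and the same contradiction.

Thus $\mathcal D(i\Lambda)\ne0$ for $\gamma\le2k$, at any amplitude. A square-integrable solution can exist only below the threshold, where it must be a multiple of the Jost solution. It would make the constant expression preceding Eq. (9) vanish, giving $\mathcal D=0$. Together with Eq. (10), this proves part (a).

## 6. FREQUENCIES ABOVE THE THRESHOLD

Let $\Delta=\gamma-2k>0$, and introduce

$$d_0=k+2\beta,\quad d=d_0+\Delta=\nu_3-k,\quad b=d+\Delta,\quad m=k+b,\quad \xi=b/k,\quad U=\Delta d.$$

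Put $Q_0=Q(0)\in[1/2,1]$, so that $V(0)=6Q_0$.

Since $\beta/\Lambda<1/3$, Eq. (12) gives $k^2>3a/4$. Therefore $\delta\ge2$ implies $k>3/2$. Equation (29) below shows, independently of the virial inequality, that a zero of $\mathcal D$ requires $U<V(0)$. As $b^2=d_0^2+4U$, we may then assume

$$k>3/2,\qquad 2.49\le d_0/k\le3,\qquad 2.49\le\xi\le4.11. \tag{20}$$

The last bound follows from $\xi^2\le(1+2\sqrt{1-k^{-2}})^2+24k^{-2}$, whose right-hand side decreases with $k$.

**A virial inequality.** Define

$$f=v-k\rho,\quad g=v-m\rho,\quad h=u-(k+m)v+km\rho,\quad F=|f|^2,\quad H=bn+(Z+F)/k.$$

Equations (11) are equivalent to

$$(i\partial-m)f=(i\partial-k)g=h,\qquad (i\partial-k)h=(V-U)v+k\Delta f.$$

From these and $\operatorname{Re}\bar\rho f=-(Z+F)/2k$, one obtains

$$\Psi'=-V'(kbn+Z),\qquad \Psi\equiv|h|^2-(V-U)(kbn+Z)+k\Delta F, \tag{21}$$

$$\tfrac12(|g|^2)''=|h|^2+(V-U)\Big[kbn-\frac{\xi-1}2Z-\frac{\xi+1}2F\Big]-\frac{k\Delta}2\big[\xi Z+(\xi+2)F\big], \tag{22}$$

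$$n''=\xi Z+(\xi+2)F-2\operatorname{Re}\bar\rho h,\qquad H'=-2\operatorname{Im}\bar\rho h,\qquad |g|^2=bH+F. \tag{23}$$

Substitution of $\rho=e^{-i\nu_1x}$ with $P(\nu_1)=0$ gives $\Psi(-\infty)=c_1J$, where $c_1=(k-\nu_1)(m-\nu_1)/\nu_1$.

On the half-line $x\le0$, consider

$$\Phi=\psi\Psi+\tfrac12\big[\psi'(|g|^2)'-\psi''|g|^2\big]+\chi n'-\chi'n-bWH,$$

$$\chi=\tfrac12\psi'+\tfrac72Q^2,\qquad W=\tfrac12Q^2(1+\psi). \tag{24}$$

To express the derivatives of the weights, put $t=|\psi|$, $\epsilon=(1-c^2)Q^2/\psi'\in[0,1]$ and $\sigma=Q^2/\psi'$. Then

$$(2-\epsilon)\psi'=1-t^2,\qquad \sigma=\psi'+\epsilon t^2\le\frac1{2-\epsilon}\le\frac{1+\epsilon}2,$$

$$K_1\equiv-\frac{\psi V'}{\psi'}=6(1+\epsilon)t^2,\qquad K_2\equiv-\frac{\psi'''}{\psi'}=V-1-3\sigma=(1+\epsilon)\psi'-(1+3\epsilon)t^2,$$

$$\omega_1\equiv\frac\chi{\psi'}=\frac{1+7\sigma}2,\qquad \omega_2\equiv\frac{W'}{\psi'}=\frac\sigma2\big[\psi'+2t(1-t)\big]\le\frac23\sigma,\qquad \omega_3\equiv\frac W{\psi'}=\frac\sigma2(1-t).$$

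Equations (21)–(23) now yield

$$\Phi'/\psi'=2\big|h-\tfrac12(\omega_1-ib\omega_3)\rho\big|^2+I_0n+I_1Z+I_2F, \tag{25}$$

where

$$I_0=kbK_1+b^2\big(\tfrac12K_2-\omega_2-\tfrac12\omega_3^2\big)-S,\qquad S=\chi''/\psi'+\tfrac12\omega_1^2,$$

$$I_1=K_1-3\psi'+\xi(2\sigma-\omega_2)+\tfrac12\big[(\xi+1)U-\xi k\Delta\big],$$

$$I_2=I_1-K_1+3\psi'+2\sigma+\omega_1.$$

Since $U\ge k\Delta$ and $\psi'\le\sigma$, we have $I_1-K_1\ge\sigma(\tfrac43\xi-3)\ge0$. Hence $I_1,I_2\ge0$.

To estimate $I_0$, use $\sigma\le(1+\epsilon)/2$ to get

$$S=\tfrac18(1-\epsilon)(\psi'+t^2)(5+7\sigma)+t^2(3\epsilon+14\sigma+7\epsilon\sigma)\le\tfrac{17}{16}\psi'+12(1+\epsilon)t^2.$$

By Eq. (20), $17/(16b^2)\le0.08$ and $6/\xi-12/b^2\ge6/\xi-16/(3\xi^2)\ge1.14$. Therefore

$$I_0/b^2\ge(0.42+\tfrac12\epsilon)\psi'+(0.64-0.36\epsilon)t^2-\omega_2-\tfrac12\omega_3^2.$$

Multiply this by $2-\epsilon$, and use $(2-\epsilon)(0.64-0.36\epsilon)\ge1.19-\epsilon$. The result is

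$$(2-\epsilon)\frac{I_0}{b^2}\ge\Big(0.42+\frac\epsilon2-\frac{1+\epsilon}4\Big)(1-t^2)+(1.19-\epsilon)t^2-t(1-t)-\frac{1+\epsilon}{16}(1-t)^2. \tag{26}$$

The right-hand side is affine in $\epsilon$. At $\epsilon=0$ and $\epsilon=1$ it equals, respectively,

$$0.1075-0.875\,t+1.9575\,t^2\qquad\text{and}\qquad 0.295-0.75\,t+0.645\,t^2.$$

Both quadratics have negative discriminants, so $I_0\ge0$.

Since $Z\ge0$ by Eq. (17), it follows that $\Phi'\ge0$, and thus $\Phi(0)\ge\Phi(-\infty)=-c_1J$. Using $H\ge bn$, we arrive at

$$c_1J+Q_0\big[\operatorname{Im}\bar gh+(1+7Q_0)\operatorname{Im}\bar\rho v\big]\ge\tfrac12Q_0^2b^2n\qquad\text{at } x=0. \tag{27}$$

**The admissible values at the center.** Renormalize the solution so that $\rho(0)=1$. From now on, $s,r,\nu_j,\beta,\gamma,\Delta,d_0,d,m,c_1$ are measured in units of $k$, and $A,J,Z,g,h$ in the corresponding powers of $k$. Put

$$V_*=V(0)/k^2,\qquad \ell=\Delta d/V_*=U/V(0).$$

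By Eq. (18), $J=2\nu_3\sin^2\phi$ and $A=1+\beta s-\nu_3/2s$. Therefore

$$|A|^2=A_0^2+2(1+A_0)(1-\cos\phi)+2\beta\nu_3\sin^2\phi,\qquad A_0=\frac{\nu_3}{2r}-\beta r-1.$$

Let $z_0=r^{-2}-1\ge0$. The inequality $1/r\le1+z_0/2$ gives $2A_0/r\ge\Delta+dz_0$. Also $1+A_0\ge\gamma/2\ge\nu_3/4$, because $A_0$ decreases with $r$. Equation (17) then implies

$$A_0^2+\Gamma J\le V_*r^2z_0\le\frac{V_*r^2}d\Big(\frac{2A_0}r-\Delta\Big),\qquad \Gamma=\beta+\frac18+\frac{V_*}{\nu_3-\nu_1}. \tag{28}$$

Define $\mathsf a$ and $\mathsf j>0$ by $A_0=rV_*\mathsf a/d$ and $\Gamma J=(rV_*\mathsf j/d)^2$. Equation (28) becomes

$$(\mathsf a-1)^2+\mathsf j^2\le R^2\equiv1-\ell. \tag{29}$$

In particular $\ell<1$, as claimed above. This step holds at any amplitude.

Under conditions (20), we have $V_*\le8/3$, $d\ge2.49$ and $\Delta\le0.81$. The quantity $\varsigma=1-\nu_1$ satisfies $\varsigma^2=\Delta(1-\varsigma)$, so $\varsigma\le\min(\sqrt\Delta,\,0.59)$. Hence $\nu_3-\nu_1=d+\varsigma\le1.24\,d$, and

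$$\Gamma\ge0.87+\frac{V_*}{1.24\,d}\ge1.675\sqrt{V_*/d},\qquad \nu_3\Gamma\ge3.03+V_*. \tag{30}$$

Moreover, $z_0\le4V_*/d^2$ gives $1/(rd)\le0.67$. Finally, $2(1-\cos\phi)\le V_*r^2z_0-A_0^2\le V_*^2/d^2<2$, so $\cos\phi>0$.

**The contradiction.** From Eq. (18), one finds

$$\operatorname{Im}\bar gh=-\sin\phi\,\big[m(A_0-r\Delta)+\Delta+\nu_3(1-\cos\phi)\big].$$

Dividing Eq. (27) by $Q_0^2b^2$, we obtain $T_1+T_2\ge1/2$, where

$$T_1=\frac{36\,c_1r^2\,\mathsf j^2}{k^2\xi^2d^2\,\Gamma},\qquad |T_2|=\frac{6r^2V_*\,\mathsf j\,|\Theta|}{k\,\xi^2d\sqrt{2\nu_3\Gamma}},$$

$$\Theta=\frac{1+7Q_0}{6Q_0}-\theta R^2-\theta(\mathsf a-1)-\frac\ell{rd}-\frac{\nu_3(1-\cos\phi)}{rV_*},\qquad \theta=\frac md.$$

For the first term, note that

$$c_1=\xi(\varsigma+\Delta)+\Delta\le\xi\sqrt\Delta\,(1+1.41\sqrt\Delta),\qquad \xi d^2\ge15.43+24.8\,\Delta.$$

A discriminant check gives $1+1.41\sqrt\Delta\le0.081\,(15.43+24.8\,\Delta)$. Using $\Delta=\ell V_*/d$, Eqs. (29) and (30), and $\sqrt\ell\,(1-\ell)\le0.385$, we find

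$$T_1\le16\cdot0.081\cdot\frac{0.385}{1.675}<0.3. \tag{31}$$

For the second term, the following bounds hold:

- the first term of $\Theta$ lies in $[4/3,\,3/2]$;
- $4/3\le\theta=1+(1+\Delta)/d\le1.41+0.44\,\ell$, and hence $\theta R^2+\ell/(rd)\le1.41$;
- since $\cos\phi>0$, one has $\nu_3(1-\cos\phi)/(rV_*)\le J/(2rV_*)\le V_*/(2d^2\Gamma)\le0.13$;
- by Eq. (29), $\mathsf j\le R$ and $\mathsf j\,|\mathsf a-1|\le R^2/2$.

They imply

$$-\mathsf j\Theta\le\tfrac12\cdot1.41+(1.41-\tfrac43)+0.13<0.95,\qquad \mathsf j\Theta\le\tfrac32R-\theta R^2(R-\tfrac12).$$

For $R\le1/2$, the last expression is at most $3/4$. For $R\ge1/2$, it is at most $\frac32R+\frac23R^2-\frac43R^3<0.95$. Thus $\mathsf j|\Theta|\le0.95$, and

$$|T_2|\le\frac{4\cdot0.95}{2.49^3}\cdot\frac{V_*}{\sqrt{2(3.03+V_*)}}<0.2. \tag{32}$$

Equations (31) and (32) contradict $T_1+T_2\ge1/2$. Hence, for $\delta\ge2$, the function $\mathcal D(i\Lambda)$ has no zeros above the threshold either. By section 3, this completes the proof of the theorem. ∎

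## 7. CONCLUSION

For any strength of the cubic nonlinearity, the negative-polarity videopulses have been shown to possess no internal modes at any amplitude, and to be spectrally stable for $1<\alpha\le3/2$. For this family, the result turns the numerically observed robustness [1] into a theorem at the level of normal modes. It covers the interval $1.01<\alpha<1.1$, which is the part of the simulations of Ref. [1] lying within the stated validity range of the oscillator model. At $\mu=0$, it applies to the solitary waves of the Joseph–Egri equation.

The result has three limitations. It is linear, and it does not treat the positive polarity. It also leaves stability open for $\alpha>3/2$, including the large amplitudes used in the figures of Ref. [1].

The bound $3/2$ arises only from the estimates in section 6. To remove it, it would suffice to exclude zeros of $\mathcal D(i\Lambda)$ in the bounded window $k\le3/2$, $0<U<V(0)$, since every other step of the proof holds at all amplitudes.
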